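\documentclass[preprint]{elsarticle}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem*{selection}{Selection Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\ms}{\mathscr}
\newcommand{\Pot}{\mathcal P}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\LO}{\mathrm{LO}}
\newcommand{\WO}{\mathrm{WO}}

\begin{document}

\begin{frontmatter}
\title{Deadlock-freeness and causality in Witsenhausen's intrinsic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Witsenhausen's intrinsic model of stochastic control and games, the order of the decisions is not prescribed. Andersland and Teneketzis showed in 1992 that Witsenhausen's causality property implies deadlock-freeness, and left the converse open. This question is settled here. For analytic action spaces and countably generated information fields, the converse holds over a given scenario space if and only if every measurable map from that space to the well-orders of $\N$ has countably bounded order type. It therefore holds in all standard Borel models. On an arbitrary probability space it holds outside a null set. The null set cannot be dropped, even for three agents observing at most one bit each. For unrestricted information fields on analytic spaces, with three or more agents, the converse holds only in the known countable case. The positive results extend to countably many agents and give a uniform countable bound on the length of play.
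\end{abstract}

\begin{keyword}
Intrinsic model \sep Non-sequential stochastic control \sep Games in product form \sep Causality \sep Deadlock \sep Analytic sets

\MSC[2020] 93E03 \sep 91A18 \sep 03E15
\end{keyword}
\end{frontmatter}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A game tree in the sense of Kuhn (\cite{Kuhn}) first says who moves next and then says what that player knows. The intrinsic model of Witsenhausen (\cite{Wit71,Wit75}) starts from information instead. It consists of a measurable space of scenarios, an action space for each agent and, for each agent, a $\sigma$-algebra on the product of all these spaces. If there is an order of moves, it has to be inferred from these $\sigma$-algebras, and it may vary with the scenario and with the actions taken. The model is a standard framework for decentralised stochastic control (see \cite{CCCD,SY}). It has also been used as a foundation for games (\cite{HDC}) and for causal inference (\cite{HDC2}).

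Nothing in these data prevents two agents from waiting for each other, and two conditions have been proposed to exclude this. Witsenhausen's \emph{causality}, or property C, asks for an ordering of the agents under which the identity and the information of the next agent are measurable with respect to the scenario and the earlier actions. It is the hypothesis of his theorem on the solution of the closed-loop equations (\cite{Wit71}), and causality also underlies the reduction of non-sequential problems to sequential ones in \cite{And}. Andersland and Teneketzis (\cite{AT1}) identified the condition that is necessary and sufficient for \emph{deadlock-freeness}, which they call causal implementability, or property CI. It asks, separately for each scenario and each action profile, for an order in which nobody's information depends on actions still to come.

Property C implies property CI. The converse is proved in \cite{AT1} in special cases, notably for countable scenario and action sets with measurable singletons, and is left open in general; see also the survey \cite{Ten}. Subsequent work treats individual strategy profiles (\cite{AT2}) and descriptions by partial orders (\cite{TA}). To our knowledge, the converse has not been decided even for real-valued noise, actions and observations. What is at stake is whether a system that never deadlocks can always be run by a measurable rule, so that it has a measurable extensive form.

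The difficulty is that an agent is ready to act when her observation is the same for \emph{all} values of the actions not yet taken. This is a coanalytic condition, which need not be measurable. Hence one cannot simply call the first agent who is ready. The customary response to such problems in stochastic control is to allow universally measurable rules (see \cite{BS}), but property C requires measurability for the given product $\sigma$-algebras.

We answer the question as follows. Suppose that the action spaces are analytic and that the information fields are countably generated. Then CI implies C over a given scenario space exactly when that space is \emph{bounded}: no measurable family of well-orders of $\N$ indexed by it has arbitrarily large countable order types (Theorems~\ref{thm:main} and~\ref{thm:criterion}). Standard Borel spaces and arbitrary products of them are bounded. The unit interval with the Lebesgue $\sigma$-algebra is not, and it carries a counterexample with three agents and one-bit observations. For any scenario space and any prior, the implication holds after removing a null set. Neither of the two standing hypotheses can be dropped. In particular, if the information fields are unrestricted, the countable case of \cite{AT1} cannot be improved among analytic spaces (Theorem~\ref{thm:general}).

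The approach is to regard a deadlock-free system as a family of game trees, one for each scenario, and to select these trees measurably. The tools are classical results of descriptive set theory (see \cite{Kec}). Novikov's separation theorem replaces the sets of ready agents by measurable ones that are still large enough. For infinitely many agents we add an argument in the spirit of the boundedness principle for monotone inductive definitions (see \cite{CM}). For the converse, we let the order of two agents compute the von Neumann--Morgenstern solution (\cite{vNM}) of a well-founded graph chosen by a third.

Throughout, there are at most countably many agents, and each acts once. As usual, a player who acts several times is represented by several agents. Payoffs play no role. Proofs are collected in the appendix, section by section.

\section*{Notation}
\begin{itemize}
\item[--] $\N=\{1,2,\dots\}$; ``countable'' includes ``finite'';
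\item[--] $\aleph_0$ = the least infinite ordinal, the letter $\omega$ being reserved for scenarios;
\item[--] $\Pot(M)$ = the power set of $M$; for countable $M$ it carries the topology of $\{0,1\}^M$;
\item[--] $K=\{0,1\}^{\N}$ = the Cantor space;
\item[--] $\LO$ = the compact space of strict linear orders on $\N$, a subspace of $\Pot(\N\times\N)$; $\WO$ = the set of well-orders in $\LO$; $<_w$ = the relation $w\in\LO$; $|w|$ = the order type of $w\in\WO$;
\item[--] subsets of Polish spaces carry the trace of the Borel $\sigma$-algebra unless stated otherwise, and products carry the product $\sigma$-algebra.
\end{itemize}

\section{Information structures}\label{sec:model}

This section recalls the intrinsic model and the two properties to be compared. Causality is then rephrased in terms of schedulers, a formulation that also makes sense for infinitely many agents.

\subsection{The intrinsic model}

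\begin{definition}[\cite{Wit71}]
An \emph{information structure} consists of:
\begin{enumerate}
\item a set $A$ of \emph{agents}, equal to $\{1,\dots,N\}$ for some $N\in\N$ or to $\N$;
\item a non-empty measurable space $(\Omega,\ms E)$, the \emph{scenario space};
\item for each $a\in A$, a non-empty measurable space $(U_a,\ms U_a)$ with measurable singletons, the \emph{action space} of $a$;
\item for each $a\in A$, a $\sigma$-algebra $\ms J_a\subseteq\ms H$, the \emph{information field} of $a$. Here $U=\prod_{a\in A}U_a$, and $\ms H$ is the product $\sigma$-algebra on the set $H=\Omega\times U$ of \emph{configurations}.
\end{enumerate}
\end{definition}

For $B\subseteq A$, let $\ms H_B$ be the $\sigma$-algebra on $H$ generated by $\omega$ and the coordinates $u_b$, $b\in B$. A \emph{strategy profile} is a family $\gamma$ of $\ms J_a$-measurable maps $\gamma_a\colon H\to U_a$. Its \emph{closed-loop equations} in scenario $\omega$ are $u_a=\gamma_a(\omega,u)$, $a\in A$.

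\subsection{Causality and deadlock-freeness}

Let $A$ be finite and let $\psi$ assign an enumeration of $A$ to each configuration. For an injective sequence $s=(s_1,\dots,s_k)$ in $A$ with $k\ge1$, let $H_s$ be the set of $h$ such that $\psi(h)$ begins with $s$, and let $s^-=\{s_1,\dots,s_{k-1}\}$.

\begin{definition}[\cite{Wit71}]\label{def:C}
An information structure with finitely many agents is \emph{causal}, or has \emph{property C}, iff $\psi$ can be chosen such that
\[ J\cap H_s\in\ms H_{s^-}\qquad\text{for all such $s$ and all }J\in\ms J_{s_k}. \]
\end{definition}

To describe situations in which only some agents have acted, we add a symbol $\bot$ for ``no action yet''. A \emph{node} is an element of the measurable space
\[ X=\Omega\times\prod_{a\in A}(U_a\cup\{\bot\}). \]
Let $\dom x=\{a\mid x_a\neq\bot\}$. We write $x\sqsubseteq x'$ iff $x$ and $x'$ have the same scenario and agree on $\dom x$, and we put $[x]=\{h\in H\mid x\sqsubseteq h\}$. For $h\in H$ and $B\subseteq A$, the node $x\sqsubseteq h$ with domain $B$ is denoted by $h|B$.

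Agent $a$ is \emph{ready} at $x$ iff every $J\in\ms J_a$ either contains $[x]$ or is disjoint from it. Let $R_a$ be the set of these nodes. It is \emph{upward closed}: if $x\in R_a$ and $x\sqsubseteq x'$, then $x'\in R_a$.

\begin{definition}\label{def:CI}
A well-order $\prec$ on $A$ is \emph{admissible at} $h\in H$ iff $h|\{b\mid b\prec a\}\in R_a$ for all $a\in A$. A configuration is \emph{deadlock-free} iff some well-order is admissible at it. The information structure is \emph{deadlock-free} iff all configurations are.
\end{definition}

For finite $A$, this is property CI of \cite{AT1}. No relation between the orders at different configurations is required. The name is explained by the following reformulation.

\begin{lemma}\label{lem:local}
A configuration $h$ is deadlock-free iff for every $B\subsetneq A$ there is $a\in A\setminus B$ with $h|B\in R_a$.
\end{lemma}

\subsection{Schedulers}

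Let $\partial$ be a further symbol, meaning ``stop''.

\begin{definition}
A \emph{scheduler} is a measurable map $\rho\colon X\to A\cup\{\partial\}$ such that $\rho(x)=a\in A$ implies $a\notin\dom x$ and $x\in R_a$. Its \emph{run} at $h\in H$ is defined by $B_0(h)=\emptyset$,
\[ B_{\xi+1}(h)=B_\xi(h)\cup\big(\{\rho(h|B_\xi(h))\}\cap A\big), \]
and by taking unions at limit ordinals. The scheduler \emph{completes $h$ within $\alpha$ steps} iff $B_\alpha(h)=A$.
\end{definition}

Two runs with the same scenario agree until an agent is called whose two actions differ. A scheduler therefore selects a tree of nodes for each scenario, and it does so measurably in the scenario and the actions. If it completes $h$, then the order in which it calls the agents is admissible at $h$.

\begin{proposition}\label{prop:C}
An information structure with $N$ agents is causal iff some scheduler completes every configuration within $N$ steps.
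\end{proposition}

Accordingly, for $A=\N$, we call an information structure \emph{causal} iff there are a scheduler and a countable ordinal $\alpha$ such that every configuration is completed within $\alpha$ steps. In either case, causality implies deadlock-freeness. Witsenhausen's solvability theorem (\cite{Wit71}) carries over to this definition.

\begin{proposition}\label{prop:SM}
In a causal information structure, the closed-loop equations of any strategy profile have exactly one solution in each scenario, and the resulting map $\Omega\to U$ is measurable.
\end{proposition}

Our counterexamples to causality all rely on one test. For distinct agents $b,c$, say that $c$ \emph{waits for} $b$ at $h$ iff $h|(A\setminus\{b\})\notin R_c$.

\begin{lemma}\label{lem:test}
If $c$ waits for $b$ at $h$, then $b$ precedes $c$ in every order admissible at $h$. Suppose that the structure is causal with finitely many agents, that $c$ waits for $b$ throughout a set $O\subseteq H$, and that $b$ waits for $c$ throughout $H\setminus O$. Then $O\in\ms H$.
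\end{lemma}

\subsection{Simple examples}

\begin{example}\label{ex:lusin}
Let $A=\{1,2\}$ and $\Omega=U_1=U_2=[0,1]$. Let $L_1,L_2\subseteq[0,1]\times(0,1]$ be Borel sets, with projections $V_1,V_2$ onto the first coordinate. Let $\ms J_1$ be generated by the event $\{(\omega,u_2)\in L_1\}$ and $\ms J_2$ by $\{(\omega,u_1)\in L_2\}$. Each agent is ready once the other has acted, and agent $a$ is ready at the outset iff $\omega\notin V_a$.

The structure is thus deadlock-free iff $V_1\cap V_2=\emptyset$. It is causal iff some Borel set, on which agent $1$ is called first, contains $V_2$ and is disjoint from $V_1$. The sets $V_a$ can be arbitrary analytic subsets of $[0,1]$. So, in this example, the implication from CI to C is Lusin's separation theorem. If $V_1$ is not Borel, the rule ``call agent $1$ first whenever she is ready'' is not measurable.
\end{example}

\begin{example}\label{ex:length}
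Let $A=\N$, let $\Omega$ be a singleton, let all $U_a=\{0,1\}$, and fix $w\in\WO$. Suppose that each agent observes exactly the actions of her $w$-predecessors. Then she waits for each of them, and $w$ is the only admissible order. The structure is causal, and $|w|$ steps are needed.
\end{example}

\section{Bounded scenario spaces}\label{sec:bounded}

Example~\ref{ex:lusin} suggests that the answer depends on separation properties of the underlying spaces. We now isolate the relevant property of the scenario space.

\subsection{Conventions from descriptive set theory}

A subset of a Polish space is \emph{analytic} iff it is a Borel image of a Borel subset of a Polish space, and \emph{coanalytic} iff its complement is analytic. An \emph{analytic space} is a measurable space isomorphic to an analytic set. We use the following facts about subsets of Polish spaces, all of which can be found in \cite{Kec}.
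\begin{itemize}
\item[(F1)] Analytic sets are closed under countable unions, intersections and products, and under Borel images and preimages. A measurable map from an analytic space to a Polish space has analytic image. Uncountable analytic sets have the cardinality of the continuum. Every Polish space is Borel isomorphic to a Borel subset of $K$, and to $[0,1]$ if it is uncountable (Sections 12, 14, 15 and 29).
\item[(F2)] If an analytic set $T$ is covered by countably many coanalytic sets $C_n$, then it is covered by Borel sets $C'_n\subseteq C_n$. This is Novikov's separation theorem (Theorem 28.5), applied to $T$ and the complements of the $C_n$. For a single coanalytic set it is Lusin's separation theorem.
\item[(F3)] Analytic sets are measurable for the completion of every Borel probability measure (Theorem 21.10).
\item[(F4)] The set $\WO$ is coanalytic, and every coanalytic set equals $f^{-1}(\WO)$ for a Borel map $f$ into $\LO$. For countable $\alpha$, the set $\WO_\alpha=\{w\in\WO\mid |w|\le\alpha\}$ is Borel. Every analytic subset of $\WO$ is contained in some such $\WO_\alpha$ (Sections 27, 31 and 34).
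\item[(F5)] The Borel classes $\mathbf\Sigma^0_\beta$, for countable $\beta\ge1$, are closed under continuous preimages and exhaust the Borel sets. None of them contains all Borel subsets of $K$ (Section 22).
\end{itemize}

\subsection{Boundedness}

\begin{definition}
A measurable space $(\Omega,\ms E)$ is \emph{bounded} iff for every measurable map $\varphi\colon\Omega\to\WO$ there is a countable ordinal $\alpha$ with $|\varphi(\omega)|\le\alpha$ for all $\omega\in\Omega$.
\end{definition}

The property will be used in the following form. It says that a coanalytic condition satisfied in every scenario follows from a Borel condition satisfied in every scenario.

\begin{lemma}\label{lem:bounded}
A measurable space $(\Omega,\ms E)$ is bounded iff for every measurable map $\chi$ from $\Omega$ to a Polish space and every coanalytic $D\supseteq\chi(\Omega)$ there is a Borel set $Z$ with $\chi(\Omega)\subseteq Z\subseteq D$.
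\end{lemma}

\begin{lemma}\label{lem:examples}
Analytic spaces, and products of arbitrary families of them, are bounded. A non-Borel coanalytic set is not bounded. Nor is $[0,1]$ with any $\sigma$-algebra that contains the analytic sets.
\end{lemma}

Thus the usual path spaces of stochastic processes, including $\mathbb R^{[0,\infty)}$, are bounded. Completion can destroy boundedness, as the Lebesgue $\sigma$-algebra shows.

\section{From deadlock-freeness to causality}\label{sec:main}

This section contains the main results. We first construct schedulers over bounded scenario spaces and then show that boundedness is necessary. Both results concern the following class.

\begin{definition}
An information structure is \emph{regular} iff all its action spaces are analytic and all its information fields are countably generated.
\end{definition}

An information field is countably generated iff it is generated by an observation with values in a standard Borel space. Regularity places no restriction on the scenario space.

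\subsection{Existence of schedulers}

\begin{thm}\label{thm:main}
Consider a regular information structure and a set $G\in\ms H$ of deadlock-free configurations.
\begin{enumerate}
\item If $(\Omega,\ms E)$ is bounded, then there are a countable ordinal $\alpha$ and a scheduler that completes every $h\in G$ within $\alpha$ steps.
\item For arbitrary $(\Omega,\ms E)$ and any probability measure $\mathbb P$ on it, there is $\Omega_0\in\ms E$ with $\mathbb P(\Omega_0)=1$ such that the same conclusion holds for $G\cap(\Omega_0\times U)$.
\item If every $h\in G$ has an admissible order of type at most $\aleph_0$, then $\alpha=\aleph_0$ can be taken in both parts.
\end{enumerate}
\end{thm}

For $G=H$, the first part answers the question of Andersland and Teneketzis in the setting commonly used in stochastic control.

\begin{corollary}\label{cor:borel}
Suppose that there are finitely many agents, that the scenario space and the action spaces are standard Borel, and that each information field is generated by a measurable observation with values in a standard Borel space. Then properties C and CI are equivalent.
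\end{corollary}

By the second part, every regular deadlock-free structure becomes causal once a null set of scenarios is removed. This null set depends on neither the actions nor the strategies. For infinitely many agents, the theorem also bounds the length of play uniformly, although no such bound is assumed. By Example~\ref{ex:length}, no single countable ordinal serves for all structures.

\begin{remark}
The set $G$ allows one to treat a single strategy profile $\gamma$, as is done in \cite{AT2}. Let the action spaces be analytic, and replace $\ms J_a$ by $\sigma(\gamma_a)$. The resulting structure is regular, and the set $G$ of configurations solving the closed-loop equations belongs to $\ms H$. If these configurations are deadlock-free, then Theorem~\ref{thm:main} applies, whether or not deadlocks occur elsewhere.
\end{remark}

\subsection{Necessity of boundedness}

Let $w\in\LO$ and $\Gamma\subseteq\N\times\N$. Call $M\subseteq\N$ a \emph{$(w,\Gamma)$-kernel} iff, for all $m\in\N$,
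\begin{equation}\label{eq:kernel}
m\in M\quad\Longleftrightarrow\quad\text{there is no $m'\in M$ with $m'<_w m$ and $(m,m')\in\Gamma$.}
\end{equation}
This is a $G_\delta$ condition on $(w,\Gamma,M)$. For $w\in\WO$, recursion along $w$ shows that there is exactly one kernel, denoted by $M(w,\Gamma)$. It is the solution of a well-founded relation in the sense of \cite{vNM}. The next lemma is a variant of the classical coding of Borel sets by well-founded trees.

\begin{lemma}\label{lem:kernel}
Let $\mathbb G=\Pot(\N\times\N)\times\N$ and, for $w\in\WO$, let $S_w=\{(\Gamma,n)\in\mathbb G\mid n\in M(w,\Gamma)\}$.
\begin{enumerate}
\item For every Borel set $Y\subseteq K$ there is a countable ordinal $\eta$ such that $Y$ is a continuous preimage of $S_w$ whenever $|w|>\eta$.
\item Let $\varphi\colon\Omega\to\WO$ be a map whose order types have no countable bound. Then $\{(\omega,g)\mid g\in S_{\varphi(\omega)}\}$ is not a measurable subset of $\Omega\times\mathbb G$, whatever the $\sigma$-algebra on $\Omega$.
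\end{enumerate}
\end{lemma}

\begin{example}\label{ex:kernel}
Let $\varphi\colon\Omega\to\WO$ be measurable. Agent $1$ has the trivial information field and chooses $u_1=(\Gamma,n)\in\mathbb G$. Agents $2$ and $3$ choose subsets $u_2,u_3$ of $\N$. Their information fields are generated, respectively, by the single events
\begin{align*}
J_2&=\{u_3\text{ is a $(\varphi(\omega),\Gamma)$-kernel and }n\notin u_3\},\\
J_3&=\{u_2\text{ is a $(\varphi(\omega),\Gamma)$-kernel and }n\in u_2\}.
\end{align*}
Once agent $1$ has acted, exactly one of these events is impossible. The agent observing it is ready, and the other has to wait for her. So no deadlock occurs, but any scheduler completing all configurations must decide whether $n\in M(\varphi(\omega),\Gamma)$.
\end{example}

This example yields the converse of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:criterion}
Let $(\Omega,\ms E)$ be a non-empty measurable space and let $N\ge3$. The following statements are equivalent:
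\begin{enumerate}
\item $(\Omega,\ms E)$ is bounded.
\item Every regular deadlock-free information structure over $(\Omega,\ms E)$ is causal.
\item Every deadlock-free information structure over $(\Omega,\ms E)$ with $N$ agents, action spaces $[0,1]$, and information fields generated by one event each, is causal.
\end{enumerate}
\end{thm}

In particular, CI does not imply C over $[0,1]$ with the Lebesgue $\sigma$-algebra. Both the third agent and the uncountable action spaces are needed in the last statement.

\begin{proposition}\label{prop:minimal}
A regular deadlock-free information structure is causal in each of the following cases:
\begin{enumerate}
\item there are finitely many agents and all action spaces are countable;
\item there are two agents and $\ms E$ is complete for some probability measure.
\end{enumerate}
\end{proposition}

\begin{remark}
Let $\Omega$ be a singleton in Example~\ref{ex:kernel}, and let $w$ be the value of $\varphi$. The observed events are $G_\delta$ sets, and agent $2$ precedes agent $3$ exactly when $u_1\in S_w$. By Lemma~\ref{lem:kernel} and (F5), the Borel class of $S_w$ is arbitrarily high for suitable $w$. So the Borel class of the ordering in Corollary~\ref{cor:borel} cannot be bounded in terms of that of the observations.
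\end{remark}

For finitely many agents, deadlock-freeness alone ensures that solution maps are measurable (\cite{AT1}). For infinitely many agents, even this weaker conclusion can fail without boundedness.

\begin{proposition}\label{prop:nonSM}
There is a regular deadlock-free information structure with $A=\N$, binary actions and a coanalytic scenario space, in which the unique solution map of some strategy profile is not measurable.
\end{proposition}

\section{Beyond regular information structures}\label{sec:general}

The original model requires neither countably generated information nor analytic action spaces. We examine the two hypotheses in turn.

\subsection{General information fields}

A strategy profile uses only countably many events of each information field. Theorem~\ref{thm:main} therefore still applies to each profile separately.

\begin{corollary}\label{cor:local}
Consider an information structure with bounded scenario space and analytic action spaces. It is deadlock-free iff every structure obtained by replacing each $\ms J_a$ with a countably generated sub-$\sigma$-algebra is causal. In that case, every strategy profile has a unique solution map, and this map is measurable.
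\end{corollary}

What separates C from CI is thus the demand that one scheduler serve all these substructures at once. It can be met for all information fields only in the countable case.

\begin{thm}\label{thm:general}
Let $N\ge2$, and let $\Omega,U_1,\dots,U_N$ be non-empty analytic spaces such that each $U_a$ has at least two points.
\begin{enumerate}
\item For $N\ge3$, every deadlock-free information structure on these spaces is causal iff all these spaces are countable.
\item For $N=2$, every deadlock-free information structure on these spaces is causal iff $\Omega$ is countable.
\end{enumerate}
\end{thm}

The sufficiency of countability in the first part is due to \cite{AT1}. Systems with two agents are often regarded as unproblematic in view of \cite[Theorem~2]{Wit71}, and scenario by scenario they are. The second part shows that the measurability in Definition~\ref{def:C} requires a hypothesis even for them.

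\subsection{General action spaces}

Analyticity cannot be replaced with coanalyticity, even for a single agent.

\begin{example}\label{ex:actions}
Let $V\subseteq[0,1]$ be analytic and not Borel. Take $\Omega=[0,1]$, $U_1=[0,1]\setminus V$ and $U_2=V$. Let $\ms J_1$ be generated by $\{u_2=\omega\}$ and $\ms J_2$ by $\{u_1=\omega\}$. This structure is deadlock-free and not causal.
\end{example}

\section*{Conclusion}
\addcontentsline{toc}{section}{Conclusion}

Deadlock-freeness is strictly weaker than Witsenhausen's causality in general, and the two coincide in standard Borel models. For regular information structures, boundedness of the scenario space is the exact dividing line, and the difference disappears outside a null set for any prior. Hence results that assume causality can be applied to a standard Borel system once it has been checked that, at every unfinished node, some agent who has not acted is ready. No measurable ordering has to be exhibited.

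The proof uses the countability of the set of agents both for the separation argument and for the bound on the length of play. Systems with uncountably many agents, such as decision problems in continuous time, are not covered.

\newpage
\appendix
\section{Proofs}

We fix reference actions $u^*_a\in U_a$ and let $e\colon X\to H$ replace each entry $\bot$ by the corresponding reference action. The map $e$ is measurable, and $e(x)\in[x]$. The sets that contain $[x]$ or are disjoint from it form a $\sigma$-algebra, so readiness can be checked on generators of $\ms J_a$.

\subsection{Section~\ref{sec:model}}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $\prec$ be admissible at $h$, and let $a$ be the $\prec$-least agent outside $B\subsetneq A$. All predecessors of $a$ lie in $B$. Since $R_a$ is upward closed, $h|B\in R_a$.

Conversely, list agents by transfinite recursion: as long as the set $B$ of listed agents differs from $A$, append some $a\notin B$ with $h|B\in R_a$. The recursion exhausts $A$ and yields an admissible well-order.
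\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:C}]
(Ad ``$\Leftarrow$''): Let $\rho$ be such a scheduler, and let $\psi(h)$ list the agents in the order in which $\rho$ calls them at $h$. Then
\[ H_s=\bigcap_{j=1}^k\big\{h\mid\rho(h|\{s_1,\dots,s_{j-1}\})=s_j\big\}\in\ms H_{s^-}. \]
For $h\in H_s$, agent $s_k$ is ready at $h|s^-$, and both $h$ and $e(h|s^-)$ lie in $[h|s^-]$. So, for $J\in\ms J_{s_k}$,
\[ J\cap H_s=\{h\in H_s\mid e(h|s^-)\in J\}\in\ms H_{s^-}. \]

(Ad ``$\Rightarrow$''): Let $\psi$ be as in Definition~\ref{def:C}. Taking $J=H$ gives $H_s\in\ms H_{s^-}$. Put $\rho(x)=s_k$ if there is $s=(s_1,\dots,s_k)$ with $\dom x=s^-$ and $e(x)\in H_s$, and $\rho(x)=\partial$ otherwise. There is at most one such $s$, as it is an initial segment of $\psi(e(x))$ of prescribed length. The map $\rho$ is measurable.

Suppose that $\rho(x)=s_k$ by virtue of $s$. Every member of $\ms H_{s^-}$ contains $[x]$ or is disjoint from it. Applied to $H_s$, this gives $[x]\subseteq H_s$. Applied to $J\cap H_s$ for $J\in\ms J_{s_k}$, it then gives $x\in R_{s_k}$. Hence $\rho$ is a scheduler. Finally, if $s$ is an initial segment of $\psi(h)$, then $e(h|s^-)\in H_s$, so that $\rho(h|s^-)=s_k$. Thus $\rho$ calls the agents at $h$ in the order $\psi(h)$.
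\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:SM}]
Let $\rho$ complete all configurations within $\alpha$ steps, where $\alpha$ is countable, and let $\gamma$ be a strategy profile. As singletons of $U_a$ are measurable, $\gamma_a$ is constant on $[x]$ for each $x\in R_a$.

Define increasing nodes $y_\xi=y_\xi(\omega)$, $\xi\le\alpha$, with scenario $\omega$. The node $y_0$ has empty domain. If $\rho(y_\xi)=a\in A$, then $y_{\xi+1}$ arises from $y_\xi$ by assigning $\gamma_a(e(y_\xi))$ to $a$; otherwise $y_{\xi+1}=y_\xi$. At limits, take the union of the assignments. By induction each $y_\xi$ is measurable in $\omega$. At a limit $\xi$ this holds because a coordinate lies in a given measurable subset of $U_a$ iff it does so at one of the countably many earlier stages.

Let $h=e(y_\alpha)$. Then $y_\xi=h|\dom y_\xi$, so $\dom y_\xi=B_\xi(h)$ by induction. Hence $\dom y_\alpha=A$ and $h=y_\alpha$. If $a$ is called at step $\xi$, then $h_a=\gamma_a(e(y_\xi))=\gamma_a(h)$, so $h$ solves the closed-loop equations. If $h'$ is any solution with scenario $\omega$, the constancy of $\gamma_a$ on $[y_\xi]$ for $a=\rho(y_\xi)$ gives $y_\xi\sqsubseteq h'$ by induction. Thus $h'=y_\alpha$.
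\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:test}]
If $c$ precedes $b$ in an order admissible at $h$, then all predecessors of $c$ lie in $A\setminus\{b\}$. By upward closure, $c$ does not wait for $b$ at $h$.

For the second claim, take a scheduler as in Proposition~\ref{prop:C} and the map $\psi$ constructed from it above. Each $\psi(h)$ is admissible at $h$. So $O$ is the union of the measurable sets $H_s$ over the finitely many enumerations $s$ of $A$ in which $b$ precedes $c$.
\end{proof}

\subsection{Section~\ref{sec:bounded}}

\begin{proof}[Proof of Lemma~\ref{lem:bounded}]
Let $\Omega$ be bounded, and write $D=f^{-1}(\WO)$ as in (F4). Then $f\circ\chi$ takes values in some $\WO_\alpha$, and $Z=f^{-1}(\WO_\alpha)$ is as required. Conversely, apply the stated condition to a measurable $\varphi\colon\Omega\to\WO$ and to $D=\WO\subseteq\LO$. By (F4), the resulting Borel set $Z$ lies in some $\WO_\alpha$.
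\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:examples}]
Analytic spaces are bounded by (F1) and (F4). A measurable map from a product to $\WO$ depends on countably many coordinates only. Freezing the other coordinates gives a measurable map on an analytic space with the same image. This proves the claim on products.

Let $D$ be coanalytic and not Borel. The inclusion of $D$ into the ambient Polish space violates the condition of Lemma~\ref{lem:bounded}. For the last claim, choose such a $D$ in $[0,1]$, and let $\chi$ be the identity on $D$ and equal to a fixed point of $D$ elsewhere. Then $\chi$ is measurable and has image $D$, so the condition is violated again.
\end{proof}

\subsection{Section~\ref{sec:main}}

We first construct schedulers on the compact metrisable spaces
\[ H'=K\times K^A\ \subseteq\ X'=K\times(K\cup\{\bot\})^A, \]
where $\bot$ is an isolated point. The symbols $\dom$, $\sqsubseteq$ and $h|B$, and the notion of a run, keep their meaning. The relation $\sqsubseteq$ is closed, and $(h,B)\mapsto h|B$ is continuous on $H'\times\Pot(A)$.

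Let $R'_a\subseteq X'$, $a\in A$, be coanalytic and upward closed. With $s=(s_1,\dots,s_k)$ ranging over the non-empty finite injective sequences in $A$, put
\begin{align*}
F&=\{h\in H'\mid \forall B\subsetneq A\ \exists a\in A\setminus B\colon h|B\in R'_a\},\\
C_s&=\{h\in H'\mid \forall j\le k\colon h|\{s_1,\dots,s_{j-1}\}\in R'_{s_j}\},\\
F_0&=\bigcap_{a\in A}\ \bigcup_{s\text{ ending in }a}C_s.
\end{align*}
These sets are coanalytic by (F1). Moreover $F_0\subseteq F$: given $h\in F_0$ and $B\subsetneq A$, choose $s$ ending outside $B$ with $h\in C_s$, and consider its first term outside $B$.

\begin{selection}
Let $S\subseteq F$ be analytic. There are a Borel map $\rho'\colon X'\to A\cup\{\partial\}$ and a countable ordinal $\alpha$ such that:
\begin{enumerate}
\item $\rho'(x)=a\in A$ implies $a\notin\dom x$ and $x\in R'_a$;
\item $\rho'$ completes every $h\in S$ within $\alpha$ steps.
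\end{enumerate}
If $S\subseteq F_0$, then $\alpha=\aleph_0$ can be taken.
\end{selection}

\begin{proof}
(Step 1: Separation.) The set $T=\{h|B\mid h\in S,\ B\subsetneq A\}$ is analytic. It is covered by the coanalytic sets $\{x\in R'_a\mid a\notin\dom x\}$. By (F2), there are Borel sets $P_a\subseteq R'_a$ such that
\begin{equation}\label{eq:cover}
\text{for every $x\in T$ there is $a\in A\setminus\dom x$ with $x\in P_a$.}
\end{equation}
If $S\subseteq F_0$, we enlarge these sets. For each $a$, (F2) gives Borel sets $C'_s\subseteq C_s$, with $s$ ending in $a$, that cover $S$. For all $s$ and $j$, add to $P_{s_j}$ the set
\[ \{h|\{s_1,\dots,s_{j-1}\}\mid h\in C'_s\}. \]
In either case, $P_a$ is an analytic subset of $R'_a$, and \eqref{eq:cover} holds.

(Step 2: Monotonicity.) The upward closure of an analytic subset of $R'_a$ is analytic, and it is contained in $R'_a$. By Lusin's separation theorem, we can therefore choose Borel sets $Q_a^n\subseteq R'_a$, $n\in\N$, such that $Q_a^1$ contains $P_a$ and $Q_a^{n+1}$ contains the upward closure of $Q_a^n$. Their union $Q_a$ is Borel and upward closed, and $P_a\subseteq Q_a\subseteq R'_a$. Define
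\[ \rho'(x)=\min\{a\in A\setminus\dom x\mid x\in Q_a\}, \]
where the minimum refers to the usual order of $\N$ and $\min\emptyset=\partial$. This map is Borel and has the first property. By \eqref{eq:cover}, it does not take the value $\partial$ on $T$. So its run at $h\in S$ adds a new agent at every step until $A$ is exhausted. Let $\prec_h$ be the well-order in which the agents are called. If $A$ is finite, the proof is complete. Assume from now on that $A=\N$.

(Step 3: The uniform bound.) Consider the analytic set
\[ L=\big\{(h,\prec)\in S\times\LO\ \big|\ \forall a\in A\colon \rho'(h|\{b\mid b\prec a\})=a\big\}. \]
It contains $(h,\prec_h)$ for each $h\in S$. We claim that $\prec$ is a well-order whenever $(h,\prec)\in L$.

Suppose not. Let $W$ be the set of agents from which no infinite $\prec$-descending sequence starts. It is an initial segment of $\prec$, and $W\ne A$. Hence $h|W\in T$, and $c=\rho'(h|W)$ is an agent outside $W$ with $h|W\in Q_c$. An infinite descending sequence starts from $c$, so there are infinitely many $a\notin W$ with $a\prec c$. For each of them, $\{b\mid b\prec a\}$ contains $W$ and does not contain $c$. As $Q_c$ is upward closed, the definition of $\rho'$ gives
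\[ a=\rho'(h|\{b\mid b\prec a\})\le c \]
in the usual order of $\N$. This can hold for only finitely many $a$, which proves the claim.

The projection of $L$ to $\LO$ is thus an analytic subset of $\WO$. By (F4), it lies in $\WO_\alpha$ for a countable $\alpha$. So every $h\in S$ is completed within $\alpha$ steps.

(Step 4: The case $S\subseteq F_0$.) Let $h\in S$, and suppose that $B=B_{\aleph_0}(h)$ omits some agent $a$. Choose $s$ ending in $a$ with $h\in C'_s$, and let $c=s_j$ be the first term of $s$ outside $B$. For all large finite $n$, we have $\{s_1,\dots,s_{j-1}\}\subseteq B_n(h)$ and $c\notin B_n(h)$. By Steps 1 and 2, $h|B_n(h)\in Q_c$. So at every large finite step a new agent with index at most $c$ is called, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(Ad coding): By (F1), we may assume that each $U_a$ is an analytic subset of $K$. Then $U$ is analytic in $K^A$. Choose generators $J_{a,n}$, $n\in\N$, of $\ms J_a$.

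Every member of $\ms H$ lies in $\ms E_0\otimes\bigotimes_a\ms U_a$ for some countably generated $\ms E_0\subseteq\ms E$, because the sets with this property form a $\sigma$-algebra. One $\ms E_0$ serves for $G$ and all $J_{a,n}$. The indicators of a sequence generating $\ms E_0$ define a measurable map $\chi\colon\Omega\to K$. Let $\hat\chi\colon X\to X'$ be the measurable map that applies $\chi$ to the scenario and keeps the other coordinates. There are Borel sets $G',J'_{a,n}\subseteq H'$ with
\[ G=\hat\chi^{-1}(G'),\qquad J_{a,n}=\hat\chi^{-1}(J'_{a,n}). \]

Define $R'_a\subseteq X'$ by declaring that $x\notin R'_a$ iff there are $n\in\N$ and $h,h'\in K\times U$ with
\[ x\sqsubseteq h,\qquad x\sqsubseteq h',\qquad h\in J'_{a,n},\qquad h'\notin J'_{a,n}. \]
Then $R'_a$ is coanalytic and upward closed. For $x\in X$, the map $\hat\chi$ sends $[x]$ onto $\{h\in K\times U\mid\hat\chi(x)\sqsubseteq h\}$. Therefore
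\begin{equation}\label{eq:pullback}
R_a=\hat\chi^{-1}(R'_a).
\end{equation}
Form $F$ and $F_0$ from these sets. Let $F_*=F_0$ under the hypothesis of Part 3, and $F_*=F$ otherwise. Then $\hat\chi(G)\subseteq F_*$. For $F$, this follows from \eqref{eq:pullback} and Lemma~\ref{lem:local}. For $F_0$, it follows from \eqref{eq:pullback} because each agent has finitely many predecessors in an order of type at most $\aleph_0$.

The set
\[ D=\{z\in K\mid\forall u\in U\colon (z,u)\in G'\Rightarrow(z,u)\in F_*\} \]
is coanalytic, since its complement is the projection of $((K\times U)\cap G')\setminus F_*$. We have just seen that it contains $\chi(\Omega)$.

(Ad choice of scenarios): In Part 1, Lemma~\ref{lem:bounded} gives a Borel set $Z\subseteq D$ with $\chi^{-1}(Z)=\Omega$. In Part 2, let $\mu=\mathbb P\circ\chi^{-1}$. By (F3), there are Borel sets $Z_1\subseteq K\setminus D\subseteq Z_2$ with $\mu(Z_1)=\mu(Z_2)$. As $\chi^{-1}(Z_1)=\emptyset$, both are null. Put $Z=K\setminus Z_2\subseteq D$. In both cases, let $\Omega_0=\chi^{-1}(Z)$.

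(Ad the scheduler): The set $S=G'\cap(Z\times U)$ is an analytic subset of $F_*$. Let $\rho'$ and $\alpha$ be given by the Selection Lemma, with $\alpha=\aleph_0$ if $F_*=F_0$. By \eqref{eq:pullback}, $\rho=\rho'\circ\hat\chi$ is a scheduler. Since $\hat\chi(h|B)=\hat\chi(h)|B$, the run of $\rho$ at $h$ equals the run of $\rho'$ at $\hat\chi(h)$. For $h\in G\cap(\Omega_0\times U)$ we have $\hat\chi(h)\in S$, so $h$ is completed within $\alpha$ steps.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:borel}]
The structure is regular, and its scenario space is bounded by Lemma~\ref{lem:examples}. A run that meets $\partial$ is constant from then on, so a run that exhausts $N$ agents does so within $N$ steps. Now apply Theorem~\ref{thm:main} with $G=H$, and Proposition~\ref{prop:C}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
(Ad 1): Call a sequence $(Y_\xi)_{\xi\le\eta}$ of subsets of $K$, with $\eta$ countable, a \emph{construction} of $Y_\eta$ iff $Y_0=K$ and each index $\xi>0$ is assigned one of two kinds:
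\begin{itemize}
\item[(i)] $Y_\xi$ is clopen;
\item[(ii)] $Y_\xi=K\setminus\bigcup_{\zeta\in I_\xi}Y_\zeta$ for a set $I_\xi$ of ordinals below $\xi$.
\end{itemize}
Every clopen set has a construction. If countably many sets have constructions, so does the complement of their union: concatenate the constructions and append one term. Hence the sets having a construction are closed under complements and countable unions, and they include all Borel sets.

Fix a construction $(Y_\xi)_{\xi\le\eta}$ of $Y$. Let $|w|>\eta$, and let $m_\xi$ be the element of $\N$ at position $\xi$ in $w$. For $y\in K$, let $\Gamma(y)$ consist of the pairs $(m_\xi,m_0)$ with $\xi$ of kind (i) and $y\notin Y_\xi$, and the pairs $(m_\xi,m_\zeta)$ with $\xi$ of kind (ii) and $\zeta\in I_\xi$. The map $y\mapsto\Gamma(y)$ is continuous. By \eqref{eq:kernel}, $m_0$ belongs to the kernel, and induction on $\xi\le\eta$ gives
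\[ m_\xi\in M(w,\Gamma(y))\quad\Longleftrightarrow\quad y\in Y_\xi. \]
So $Y$ is the preimage of $S_w$ under $y\mapsto(\Gamma(y),m_\eta)$.

(Ad 2): Consider the subsets of $\Omega\times\mathbb G$ for which there is a countable $\beta$ such that all their sections at points of $\Omega$ belong to $\mathbf\Sigma^0_\beta$. They form a $\sigma$-algebra containing the measurable rectangles. If the set in question were measurable, all $S_{\varphi(\omega)}$ would therefore lie in one class $\mathbf\Sigma^0_\beta$. By Part 1, so would every Borel subset of $K$, contradicting (F5).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
The implication from 1 to 2 follows from Theorem~\ref{thm:main} with $G=H$, together with Proposition~\ref{prop:C} for finite $A$. Statement 3 is a special case of statement 2.

Suppose that statement 1 fails, as witnessed by $\varphi\colon\Omega\to\WO$. Take the structure of Example~\ref{ex:kernel}, and add $N-3$ agents with trivial information fields and action spaces $[0,1]$. The events $J_2,J_3$ lie in $\ms H$ because \eqref{eq:kernel} is a Borel condition. All action spaces are uncountable and Polish, so they can be identified with $[0,1]$ by (F1). Let
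\[ O=\{(\omega,u)\in H\mid u_1\in S_{\varphi(\omega)}\}. \]

Let $h\in O$, with $u_1=(\Gamma,n)$. By uniqueness of the kernel, $J_2$ is disjoint from $[h|\{1\}]$, while within $[h|\{1\}]$ the event $J_3$ occurs exactly when $u_2=M(\varphi(\omega),\Gamma)$. Hence the order $1,2,3,4,\dots,N$ is admissible at $h$, and agent $3$ waits for agent $2$. For $h\notin O$, the same argument shows that $1,3,2,4,\dots,N$ is admissible and that agent $2$ waits for agent $3$.

The structure is thus deadlock-free. If it were causal, Lemma~\ref{lem:test} would give $O\in\ms H$. Fixing $u_2,\dots,u_N$ would then give a measurable section contradicting Part 2 of Lemma~\ref{lem:kernel}. So statement 3 fails.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:minimal}]
(Ad 1): The set $U$ is countable. Let $J_{a,n}$, $n\in\N$, generate $\ms J_a$. Writing $\omega$ for the scenario of $x$, the complement of $R_a$ is the union, over $n\in\N$ and $u,u'\in U$, of the measurable sets
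\[ \{x\mid x\sqsubseteq(\omega,u)\in J_{a,n}\ \text{ and }\ x\sqsubseteq(\omega,u')\notin J_{a,n}\}. \]
So $R_a$ is measurable. Calling the least ready agent outside $\dom x$, and stopping if there is none, defines a scheduler. By Lemma~\ref{lem:local}, it completes every configuration.

(Ad 2): Let $E=\{\omega\mid(\omega,\bot,\bot)\in R_1\}$. By \eqref{eq:pullback}, $E$ is the preimage of a coanalytic set under $\chi$. Hence $E\in\ms E$, by (F3) and completeness. At nodes with empty domain, call agent $1$ on $E$ and agent $2$ elsewhere. At nodes where one agent has acted, call the other, and stop at the remaining nodes. By Lemma~\ref{lem:local}, this is a scheduler, and it completes every configuration.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonSM}]
Let $\Omega=\WO\times\Pot(\N\times\N)$, with scenarios $(w,\Gamma)$, and let $U_m=\{0,1\}$ for $m\in\N$. Let $\gamma_m$ be the indicator of the event that there is no $m'$ with $m'<_w m$, $(m,m')\in\Gamma$ and $u_{m'}=1$. Put $\ms J_m=\sigma(\gamma_m)$. The order $w$ is admissible at every configuration with scenario $(w,\Gamma)$.

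The closed-loop equations of $\gamma$ say that $\{m\mid u_m=1\}$ is a $(w,\Gamma)$-kernel. If their unique solution were measurable in the scenario, then $\{(w,\Gamma,n)\mid n\in M(w,\Gamma)\}$ would be a measurable subset of $\WO\times\mathbb G$. This contradicts Part 2 of Lemma~\ref{lem:kernel}, applied to the identity of $\WO$.
\end{proof}

\subsection{Section~\ref{sec:general}}

\begin{proof}[Proof of Corollary~\ref{cor:local}]
Passing to smaller information fields enlarges the sets $R_a$. So the countably generated substructures of a deadlock-free structure are regular and deadlock-free, hence causal by Theorem~\ref{thm:criterion}.

Conversely, suppose that $h$ is not deadlock-free. By Lemma~\ref{lem:local}, there is $B\subsetneq A$ such that each $a\notin B$ has an event $J_a\in\ms J_a$ that meets $[h|B]$ without containing it. Give each such agent the field $\sigma(J_a)$, and give the agents in $B$ the trivial field. This substructure is not deadlock-free, hence not causal.

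For the last claim, apply Proposition~\ref{prop:SM} to the countably generated fields $\sigma(\gamma_a)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(Ad sufficiency): If all spaces are countable, so is $H$. Every $\sigma$-algebra on $H$ is then countably generated, and Proposition~\ref{prop:minimal} applies. If $N=2$ and $\Omega$ is countable, then every subset of $\Omega$ is measurable, and the scheduler in the proof of Part 2 of that proposition can be used.

(Ad necessity): Suppose that the countability condition fails. Then there are distinct agents $b,c$ and a coordinate $t$ of $H$, other than $u_b$ and $u_c$, that ranges over an uncountable analytic space. By (F1), this space has the cardinality of the continuum. It has only continuum many measurable subsets, so it has a non-measurable subset $V$. Put
\begin{align*}
\ms J_b&=\sigma\big(\{t=\tau,\ u_c=u_c^*\}\mid\tau\notin V\big),\\
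\ms J_c&=\sigma\big(\{t=\tau,\ u_b=u_b^*\}\mid\tau\in V\big),
\end{align*}
and give all other agents the trivial field.

Let these other agents act first, so that $t$ is determined. If $t\in V$, then every generator of $\ms J_b$ has become impossible. So $b$ is ready, and $c$ is ready after $b$. Moreover, $c$ waits for $b$, since $U_b$ has at least two points. If $t\notin V$, the roles of $b$ and $c$ are exchanged. The structure is therefore deadlock-free. If it were causal, Lemma~\ref{lem:test} would give $\{t\in V\}\in\ms H$, and the section $V$ of this set would be measurable.
\end{proof}

\begin{proof}[Proof of the claim in Example~\ref{ex:actions}]
The two events are traces of closed sets, so they belong to $\ms H$. If $\omega\in V$, then $\{u_1=\omega\}$ is impossible, and the order $2,1$ is admissible. Agent $1$ then waits for agent $2$, because $U_2$ contains $\omega$ as well as other points. If $\omega\notin V$, the roles are exchanged. So the structure is deadlock-free. By Lemma~\ref{lem:test}, causality would imply that $V$ is Borel.
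\end{proof}

\end{document}
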